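\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Hypergraphs with no Tur\'an exponent in every uniformity at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\ex}{ex}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph has an exponent if its Tur\'an number is $\Theta(n^\alpha)$ for some real $\alpha$. Frankl and F\"uredi found a $5$-uniform hypergraph with no exponent in 1987. F\"uredi and Gerbner extended this to all larger uniformities and conjectured that examples also exist in uniformities $3$ and $4$. We prove their conjecture. For every $r\ge 3$ we give a single $r$-uniform hypergraph whose Tur\'an number is $\Omega(n^{r-1}\log n/\log\log n)$ and $O(n^{r-1}\log n)$. The lower bound comes from a random algebraic construction with few Berge paths between prescribed sets of vertices.
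\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (or {\em $r$-graph}) $F$, the {\em Tur\'an number} $\ex_r(n,F)$ is the largest number of edges in an $r$-graph on $n$ vertices with no copy of $F$. We say that $F$ {\em has an exponent} if
\[
\ex_r(n,F)=\Theta(n^\alpha)
\]
for some real number $\alpha$. Erd\H{o}s and Simonovits (see \cite{Erdos}) asked whether every graph has a rational exponent, and whether every rational in $[1,2]$ is the exponent of a graph. The second question now has a positive answer. Bukh and Conlon \cite{BukhConlon} proved the version for finite families, and an account of the recent proof for single graphs is given in \cite{Rational}. Rational exponents for hypergraphs are studied in \cite{Fitch,Frankl,LiuDai}.

This paper concerns the hypergraph version of the first question. Ruzsa and Szemer\'edi \cite{RS} showed that the largest triple system with no three edges on six vertices has $o(n^2)$ edges and at least $n^{2-o(1)}$ edges. Thus a finite {\em family} of $3$-graphs can fail to have an exponent. The first {\em single} hypergraph with no exponent was found by Frankl and F\"uredi \cite{FF} and is $5$-uniform. F\"uredi and Gerbner \cite{FG} simplified the proof and extended it to larger uniformities.

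\begin{theorem}[Frankl and F\"uredi \cite{FF}, F\"uredi and Gerbner \cite{FG}]\label{FFG}
For every $r\ge 5$ there is an $r$-graph $F$ such that $\ex_r(n,F)=o(n^{r-1})$ and $\ex_r(n,F)\ge n^{r-1-o(1)}$.
\end{theorem}

F\"uredi and Gerbner \cite{FG} conjectured that single hypergraphs without exponents also exist for $r=3$ and $r=4$. To our knowledge, all earlier examples in these uniformities forbid more than one hypergraph. Besides the Ruzsa--Szemer\'edi family, they include families of Berge hypergraphs (see \cite{BergeTriangles} for recent work) and the infinite family of all tight cycles \cite{BJanzer,Letzter}. We prove the conjecture with one construction that works for all $r\ge 3$.

Our hypergraph is assembled from Berge theta graphs. Fix $r\ge 3$ and put $t=2r$. Let $A$ and $B$ be disjoint sets of vertices with $|A|=r-1$ and $|B|=r-2$. A {\em fan from $A$ to $B$} consists of $2t$ further distinct vertices $u_1,\dots,u_t,v_1,\dots,v_t$ and the $2t$ edges
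\[
A\cup\{u_s\}\quad\text{and}\quad B\cup\{u_s,v_s\},\qquad 1\le s\le t.
\]
For $a\in A$ and $b\in B$, the two edges through $u_s$ form a Berge path of length two with core vertices $a,u_s,b$. So a fan is a union of $t$ such paths, that is, a particular Berge copy of the theta graph $\Theta_{2,t}=K_{2,t}$.

To define the $r$-graph $F_r$, take distinct vertices $x$ and $a_i,a_i',b_i$ for $1\le i\le r-1$. The {\em frame} consists of the $r+1$ edges
\begin{align*}
e_0&=\{x,a_1,\dots,a_{r-1}\},\\
e_i&=(e_0\setminus\{a_i\})\cup\{a_i'\}\qquad (1\le i\le r-1),\\
f&=\{x,b_1,\dots,b_{r-1}\}.
\end{align*}
Call the $2r$ ordered pairs $(e_i,f)$ and $(f,e_i)$, where $0\le i\le r-1$, the {\em linked pairs}. We obtain $F_r$ from the frame by adding, for every linked pair $(g,h)$ and every $w\in h\setminus\{x\}$, a fan from $g\setminus\{x\}$ to $h\setminus\{x,w\}$. Each fan has its own new vertices $u_s$ and $v_s$.

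We first show that the Tur\'an number of $F_r$ exceeds $n^{r-1}$ by at most a logarithmic factor.

\begin{theorem}\label{upper}
For every $r\ge 3$,
$$\ex_r(n,F_r)=O_r(n^{r-1}\log n).$$
\end{theorem}

We then show that almost all of this factor is needed.

\begin{theorem}\label{lower}
For every $r\ge 3$,
$$\ex_r(n,F_r)=\Omega_r\left(n^{r-1}\frac{\log n}{\log\log n}\right).$$
\end{theorem}

Theorem~\ref{upper} rules out every exponent $\alpha>r-1$, and Theorem~\ref{lower} rules out every $\alpha\le r-1$. Hence $F_r$ has no exponent, which proves the conjecture of F\"uredi and Gerbner.

The proof of Theorem~\ref{lower} uses the random algebraic method of Blagojevi\'c, Bukh and Karasev \cite{BBK} and Bukh \cite{Bukh}. Conlon \cite{Conlon} used this method to build graphs with few paths between any two vertices, and He and Tait \cite{HeTait} did the same for Berge paths in hypergraphs. Their point is that the paths form a variety, which has either boundedly many points or very many, and Markov's inequality makes the second outcome unlikely. Our proof has a similar step and uses about $\log n/\log\log n$ random algebraic hypergraphs at once, which we call levels. The dimensions are chosen so that a suitable fan cannot lead from a lower level to a higher one. Since $F_r$ has fans in both directions, its frame must lie in one level, and a single level is too sparse to contain it. Superimposing many scales to gain a slowly growing factor is an older idea; see for example Pyber, R\"odl and Szemer\'edi \cite{PRS}.

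The Tur\'an numbers in Theorem~\ref{FFG} lie just below $n^{r-1}$, while ours lie just above it. Our last result, which is elementary and may be folklore, shows that the exact behavior in Theorem~\ref{FFG} cannot occur in the two remaining uniformities.

\begin{theorem}\label{gap}
Let $r\in\{3,4\}$ and let $F$ be an $r$-graph with $\ex_r(n,F)=o(n^{r-1})$. Then $\ex_r(n,F)=O(n^{r-2})$.
\end{theorem}

Section~\ref{sec:upper} contains the proof of Theorem~\ref{upper}. We describe the construction in Section~\ref{sec:prelim} and prove Theorem~\ref{lower} in Section~\ref{sec:lower}. Theorem~\ref{gap} is proved in Section~\ref{sec:gap}. All logarithms are to base $2$, and $[k]=\{1,\dots,k\}$.

\section{Proof of Theorem \ref{upper}}\label{sec:upper}

For an $r$-graph $H$ and a set $S$ of vertices, let $d_H(S)$ be the number of edges containing $S$. We first pass to a subhypergraph in which the largest codegree inside an edge is under control. This is the only step that loses a logarithm. Assigning each edge to its $(r-1)$-subset of largest codegree is a device from Brada\v{c}, Gishboliner, Janzer and Sudakov \cite{BGJS}.

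\begin{lemma}[Reduction Lemma]\label{reduction}
Let $M\ge 1$ and $n\ge r$, and let $H$ be an $r$-graph on $n$ vertices with at least $16r^rMn^{r-1}\log n$ edges. Then there are a number $D$ and an $r$-partite subhypergraph $G$ of $H$, with parts $V_0,\dots,V_{r-1}$ and at least one edge, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every $(r-1)$-set $S$ contained in an edge of $G$ has $M\le d_G(S)\le 2D$.
\item Every vertex $v$ contained in an edge of $G$ has $d_G(v)\ge Mn^{r-2}$.
\item The family $\cA=\{e\setminus V_0: e\in E(G)\}$ satisfies $D|\cA|\le 4r^{r+1}|E(G)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $e\in E(H)$, choose an $(r-1)$-subset $A(e)$ of $e$ for which $d_H(A(e))$ is largest. Let $D$ run over the powers of two in $[1,n]$, of which there are at most $2\log n$. Let $\cA_D$ be the family of $(r-1)$-sets $A$ with $D\le d_H(A)<2D$, and let $E_D=\{e\in E(H):A(e)\in\cA_D\}$. Then
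\[
\sum_D|E_D|=|E(H)|\qquad\text{and}\qquad \sum_D D|\cA_D|\le r|E(H)|.
\]
Therefore some $D$ satisfies
\begin{equation}\label{choice}
|E_D|\ge \frac{|E(H)|}{4\log n}+\frac{D|\cA_D|}{2r},
\end{equation}
because the right hand sides sum to at most $|E(H)|$. Fix this $D$.

Place each vertex independently and uniformly in one of $V_0,\dots,V_{r-1}$. Let $E'$ be the set of $e\in E_D$ which have one vertex in each part and satisfy $e\setminus V_0=A(e)$. Each edge of $E_D$ lies in $E'$ with probability at least $r^{-r}$. So we may fix a partition for which
\[
|E'|\ge r^{-r}|E_D|\ge 4Mn^{r-1},
\]
where the second inequality follows from \eqref{choice}.

Starting from $E'$, repeat the following while possible. If an $(r-1)$-set lies in at least one but fewer than $M$ remaining edges, or a vertex lies in at least one but fewer than $Mn^{r-2}$ remaining edges, delete those edges. Each set and each vertex is used at most once, so at most $2Mn^{r-1}\le |E'|/2$ edges are deleted. Let $G$ consist of the edges that remain.

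Property (b) and the lower bound in (a) hold because the process has stopped. If $S$ is an $(r-1)$-subset of $e\in E(G)$, then $d_G(S)\le d_H(A(e))<2D$, which completes (a). Finally $\cA\subseteq\cA_D$, so \eqref{choice} gives
\[
|E(G)|\ge \frac{|E_D|}{2r^r}\ge \frac{D|\cA|}{4r^{r+1}}.\qedhere
\]
\end{proof}

Now let $m=|V(F_r)|$, $c=4r^{r+1}$ and $M=5r^2cm$. Let $H$ be an $r$-graph on $n$ vertices with at least $16r^rMn^{r-1}\log n$ edges, and take $G$, $D$ and $\cA$ from Lemma~\ref{reduction}. It suffices to find $F_r$ in $G$.

For $A\in\cA$ and an $(r-2)$-set $B$ disjoint from $V_0$, call $(A,B)$ {\em rich} if there are at least $m$ vertices $u\in V_0$ such that $A\cup\{u\}$ is an edge of $G$ and $B\cup\{u\}$ is contained in an edge of $G$.

\begin{claim}\label{frame}
There is a copy $e_0,\dots,e_{r-1},f$ of the frame in $G$, with $x\in V_0$, such that $(g\setminus\{x\},h\setminus\{x,w\})$ is rich for every linked pair $(g,h)$ and every $w\in h\setminus\{x\}$.
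\end{claim}

\begin{proof}
Choose $e_0\in E(G)$ uniformly at random, and let $x$ be its vertex in $V_0$. Given $e_0$, make the following choices independently. For $i\in[r-1]$, let $e_i$ be a uniformly random edge of $G$ containing $e_0\setminus V_i$. Let $f$ be a uniformly random edge of $G$ containing $x$.

By (a), for each $i\in[r-1]$ we have $e_i=e_0$ with probability at most $1/M$. The set $(e_0\cup\dots\cup e_{r-1})\setminus\{x\}$ has at most $2(r-1)$ vertices, and each of them lies together with $x$ in at most $n^{r-2}$ edges. By (b), the probability that $f$ contains one of them is at most $2(r-1)/M$. So the chosen edges fail to form a copy of the frame with probability at most $3r/M$.

Each $e_i$ is uniformly distributed on $E(G)$. Indeed, for $i\ge1$, group the edges $e$ of $G$ according to the set $e\setminus V_i$. Then $e_i$ is a uniform member of the group containing the uniform edge $e_0$. Also $x\in e_i$, and $f$ is independent of $e_i$ given $x$. Hence, if $g$ and $h$ are edges of $G$ with the same vertex $u$ in $V_0$, then
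\begin{equation}\label{pairprob}
\mathbb{P}[(e_i,f)=(g,h)]=\mathbb{P}[(f,e_i)=(g,h)]=\frac{1}{|E(G)|\,d_G(u)}\le\frac{1}{|E(G)|Mn^{r-2}}.
\end{equation}

Fix $\ell\in[r-1]$. We count the pairs $(g,h)$ as above for which $A=g\setminus V_0$ and $B=h\setminus(V_0\cup V_\ell)$ do not form a rich pair. There are at most $|\cA|n^{r-2}$ choices for $(A,B)$. As $(A,B)$ is not rich, there are then fewer than $m$ choices for $u$. By (a), there are at most $2D$ choices for the vertex of $h$ in $V_\ell$. By \eqref{pairprob} and (c), a given linked pair is among those counted with probability at most
\[
\frac{2Dm|\cA|n^{r-2}}{|E(G)|Mn^{r-2}}\le\frac{2cm}{M}.
\]
There are $2r$ linked pairs and $r-1$ values of $\ell$. The total probability of failure is therefore at most $(3r+4r^2cm)/M<1$.
\end{proof}

Take the frame given by Claim~\ref{frame} and add the fans one vertex at a time. Until the copy of $F_r$ is complete, fewer than $m$ vertices have been used. When building a fan from $A$ to $B$, richness gives an unused vertex $u_s$ such that $A\cup\{u_s\}$ is an edge and $B\cup\{u_s\}$ lies in an edge. By (a), the set $B\cup\{u_s\}$ lies in at least $M\ge m$ edges, so there is also an unused vertex $v_s$ such that $B\cup\{u_s,v_s\}$ is an edge. Thus $G$ contains $F_r$, and Theorem~\ref{upper} follows.

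\section{Preliminaries for Theorem \ref{lower}}\label{sec:prelim}

Let $q$ be a prime. By a {\em random linear form} on $\Fq^N$ we mean a homogeneous linear polynomial in $N$ variables whose coefficients are chosen independently and uniformly from $\Fq$. A {\em random linear map} $\Fq^N\to\Fq^k$ is a list of $k$ independent random linear forms.

The constructions in \cite{Conlon,HeTait} use polynomials of higher degree in a bounded number of variables, with constants that depend on this number. For us the number of variables tends to infinity while the forbidden hypergraph stays fixed. We therefore use degree one, where the dichotomy for the size of a variety is immediate and does not depend on the dimension.

\begin{lemma}\label{dichotomy}
The probability that $k$ independent random linear forms on $\Fq^N$ have a common nonzero root is at most $q^{N-k}/(q-1)$.
\end{lemma}

\begin{proof}
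A fixed nonzero vector is a common root with probability $q^{-k}$, so the expected number of nonzero common roots is at most $q^{N-k}$. The common roots form a subspace, so this number is either $0$ or at least $q-1$. Now apply Markov's inequality.
\end{proof}

Fix $r\ge3$, let $n$ be large, and put $n_0=\lfloor n/r\rfloor$. By Bertrand's postulate there is a prime $q$ with $\log n\le q\le 2\log n$. Define integers $N$ and $L$ by
\[
q^{N-1}\le n_0<q^N\qquad\text{and}\qquad L=\left\lfloor\frac{N-2}{4(r-1)}\right\rfloor.
\]
Then
\begin{equation}\label{sizeL}
L=\Theta_r\left(\frac{\log n}{\log\log n}\right),\qquad\text{and in particular}\qquad L=o(q).
\end{equation}
We may assume that $q>r$ and $q\ge L$. The set of {\em levels} is $J=\{L+1,\dots,2L\}$. For all $j\in J$ and $\ell\in[r-1]$, choose independent random linear maps
\[
\phi_{j,\ell}:\Fq^N\to\Fq^{2j}\qquad\text{and}\qquad \psi_j:\Fq^N\to\Fq^{N-2-2(r-1)j}.
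\]
The last dimension is nonnegative because $j\le 2L$.

We now define an $r$-partite $r$-graph $\mathcal{G}$ with parts $X_1,\dots,X_{r-1},Z$. Each $X_i$ is a separate copy of a fixed $n_0$-element subset of $\Fq^N$, and we identify its vertices with the corresponding vectors. The part $Z$ is the disjoint union of sets $Z_j$, $j\in J$, where $Z_j$ is a copy of
\[
(\Fq^{2j})^{r-1}\times\Fq^{N-2-2(r-1)j}.
\]
We write a vertex of $Z_j$ as $z=(z_1,\dots,z_{r-1},z_*)$. For $x_i\in X_i$ and $z\in Z_j$, the set $\{x_1,\dots,x_{r-1},z\}$ is an edge if and only if
\begin{equation}\label{edge}
z_\ell=\phi_{j,\ell}\Big(\sum_{i\ne\ell}x_i\Big)\ \text{ for all }\ell\in[r-1]\qquad\text{and}\qquad z_*=\psi_j\Big(\sum_{i=1}^{r-1}x_i\Big).
\end{equation}
We say that such an edge has {\em level} $j$. Note that the equation for $z_\ell$ does not involve $x_\ell$.

We have $|Z|=Lq^{N-2}\le q^{N-1}\le n_0$, so $\mathcal{G}$ has at most $n$ vertices. Every tuple in $X_1\times\dots\times X_{r-1}$ lies in exactly one edge of each level. By \eqref{sizeL},
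\begin{equation}\label{count}
|E(\mathcal{G})|=Ln_0^{r-1}=\Omega_r\left(n^{r-1}\frac{\log n}{\log\log n}\right).
\end{equation}

\section{Proof of Theorem \ref{lower}}\label{sec:lower}

By \eqref{count}, it remains to choose the linear maps so that $\mathcal{G}$ contains no copy of $F_r$. We need two properties.

\begin{claim}\label{generic}
With probability $1-o(1)$, both of the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item For all $j<j'$ in $J$ and all distinct $i,\ell\in[r-1]$, the maps $\phi_{j,p}$ with $p\in[r-1]\setminus\{i\}$, the map $\psi_j$ and the map $\phi_{j',\ell}$ have no common nonzero root.
\item For all $\ell\in[r-1]$ and all distinct $j_1,\dots,j_t\in J$, the maps $\phi_{j_1,\ell},\dots,\phi_{j_t,\ell}$ have no common nonzero root.
\end{enumerate}
\end{claim}

\begin{proof}
The maps in (P1) consist of
\[
2(r-2)j+\big(N-2-2(r-1)j\big)+2j'=N+2(j'-j-1)
\]
independent random linear forms. By Lemma~\ref{dichotomy} and \eqref{sizeL}, the probability that (P1) fails is at most
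\[
\frac{r^2L}{q-1}\sum_{s\ge0}q^{-2s}\le\frac{2r^2L}{q-1}=o(1).
\]

The maps in (P2) consist of at least $2t(L+1)=4r(L+1)$ independent random linear forms. The definition of $L$ gives $N\le 4(r-1)(L+1)+1$, so there are at least $N+4L$ forms. Hence (P2) fails with probability at most $rL^tq^{-4L}=o(1)$.
\end{proof}

Fix maps satisfying (P1) and (P2), and suppose that $\mathcal{G}$ contains a copy of $F_r$. We use the same names for the vertices and edges of this copy as in the definition of $F_r$. We make no assumption about which parts they lie in, and use only that every edge of $\mathcal{G}$ has exactly one vertex in each part.

\begin{claim}\label{notZ}
The vertex $x$ does not lie in $Z$.
\end{claim}

\begin{proof}
Suppose that $x\in Z$. For $i\in[r-1]$, let $y_i$ and $y_i'$ be the vertices of $e_0$ and $f$ in $X_i$, and put $\delta_i=y_i-y_i'$. Since $e_0\cap f=\{x\}$, every $\delta_i$ is nonzero.

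Fix $\ell\in[r-1]$ and consider the fan from $A=e_0\setminus\{x\}$ to $B=f\setminus\{x,y_\ell'\}$. Each $A\cup\{u_s\}$ is an edge, so each $u_s$ lies in $Z$, say $u_s\in Z_{j_s}$. The levels $j_1,\dots,j_t$ are distinct, because $A$ lies in only one edge of each level. The edges $A\cup\{u_s\}$ and $B\cup\{u_s,v_s\}$ have the same vertex in $Z$, and $v_s\in X_\ell$. Comparing the equation for $z_\ell$ in \eqref{edge} on these two edges gives
\[
\phi_{j_s,\ell}\Big(\sum_{i\ne\ell}\delta_i\Big)=0\qquad\text{for all }s\in[t].
\]
By (P2), we have $\sum_{i\ne\ell}\delta_i=0$.

This holds for every $\ell$, so every $\delta_\ell$ is equal to $\sum_{i=1}^{r-1}\delta_i$. The $\delta_\ell$ are therefore all equal, and $(r-2)\delta_1=0$. As $q$ is prime and $0<r-2<q$, we get $\delta_1=0$, a contradiction.
\end{proof}

Thus $x\in X_i$ for some $i\in[r-1]$. We now use the fans to compare levels.

\begin{claim}\label{compare}
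For every linked pair $(g,h)$, the level of $g$ is at least the level of $h$.
\end{claim}

\begin{proof}
Let $g$ have level $j$ and $h$ have level $j'$, and suppose that $j<j'$. Since $r\ge3$, we may choose $\ell\in[r-1]\setminus\{i\}$. Let $w$ be the vertex of $h$ in $X_\ell$, and consider the fan from $A=g\setminus\{x\}$ to $B=h\setminus\{x,w\}$. The set $A$ meets every part except $X_i$, so $u_1,u_2\in X_i$. The set $B$ meets every part except $X_i$ and $X_\ell$, so $v_1,v_2\in X_\ell$. Put $\delta=u_1-u_2$, which is nonzero.

The edges $A\cup\{u_1\}$ and $A\cup\{u_2\}$ share a vertex of $Z_j$ and differ only in $X_i$. Subtracting their equations \eqref{edge} gives
\[
\phi_{j,p}(\delta)=0\ \text{ for all }p\ne i\qquad\text{and}\qquad\psi_j(\delta)=0.
\]
The edges $B\cup\{u_1,v_1\}$ and $B\cup\{u_2,v_2\}$ share a vertex of $Z_{j'}$ and differ only in $X_i$ and $X_\ell$. The equation for $z_\ell$ does not involve the vertex in $X_\ell$, so it gives $\phi_{j',\ell}(\delta)=0$. This contradicts (P1).
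\end{proof}

Both $(e_p,f)$ and $(f,e_p)$ are linked for every $0\le p\le r-1$. By Claim~\ref{compare}, the edges $e_0,\dots,e_{r-1}$ all have the same level as $f$. By Claim~\ref{notZ}, the vertex of $e_0$ in $Z$ is $a_p$ for some $p\in[r-1]$. Then $e_0$ and $e_p$ are two different edges of the same level which contain the same tuple of $X_1\times\dots\times X_{r-1}$. This is impossible. Hence $\mathcal{G}$ contains no copy of $F_r$, and Theorem~\ref{lower} follows from \eqref{count}.

\section{Proof of Theorem \ref{gap}}\label{sec:gap}

Let $F$ have $k$ edges and, without loss of generality, no isolated vertices. Since $\ex_r(n,F)=o(n^{r-1})$, any sequence of $n$-vertex $r$-graphs with $\Omega(n^{r-1})$ edges eventually contains $F$. Taking all $r$-sets through one vertex shows that the edges of $F$ have a common vertex $c$. Taking the $r$-partite $r$-graph of solutions to $x_1+\dots+x_r=0$ in $\mathbb{Z}_{\lfloor n/r\rfloor}$ shows that two edges of $F$ share at most $r-2$ vertices.

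Let $H$ be an $F$-free $r$-graph on $n$ vertices. The {\em link} of an $(r-2)$-set $S$ is the graph with edges $e\setminus S$, where $S\subset e\in E(H)$. Recall that a graph with no matching of size $s$ has a vertex cover of size less than $2s$.

Suppose first that $r=3$. Then the edges of $F$ pairwise meet exactly in $c$. So the link of each vertex $v$ of $H$ has a vertex cover $C(v)$ with $|C(v)|<2k$ and $v\notin C(v)$. Inside an edge $e$, draw an arc from each vertex $v$ to a vertex of $e\cap C(v)$. A loopless digraph on three vertices with all outdegrees equal to one has a directed path through all three vertices. Hence $|E(H)|\le(2k)^2n$.

Now let $r=4$. Take $\lfloor n/4\rfloor$ disjoint pairs $\{p,p'\}$ and two further disjoint sets $Y$ and $Y'$ of size $\lfloor n/4\rfloor$. The sets $\{p,p',y,y'\}$ with $y\in Y$ and $y'\in Y'$ form a $4$-graph with $\Omega(n^3)$ edges, which must contain $F$. If $c$ lies in one of the pairs, then all edges of $F$ contain that pair and are otherwise disjoint. If $c\in Y\cup Y'$, then different edges of $F$ use different pairs. In both cases $F$ is contained in the $4$-graph $F^*$ with edges
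\[
\{c,y_i,p_{i,s},p_{i,s}'\},\qquad i,s\in[k],
\]
where all the named vertices are distinct.

Call a pair of vertices of $H$ {\em heavy} if its link has a matching of size $4k^2$, and {\em light} otherwise. Every vertex lies in fewer than $k$ heavy pairs, since otherwise we could embed $F^*$ greedily. For each light pair, fix a vertex cover of its link of size less than $8k^2$. For a set $S$, let $C(S)$ consist of all vertices that form a heavy pair with a vertex of $S$, together with the covers of the light pairs in $S$. If $|S|\le3$ then $|C(S)|=O_k(1)$. To prove that $|E(H)|=O_k(n^2)$, it is therefore enough to order each edge $e$ as $w_1,w_2,w_3,w_4$ so that
\[
w_3\in C(\{w_1,w_2\})\qquad\text{and}\qquad w_4\in C(\{w_1,w_2,w_3\}).
\]

Suppose that $e$ contains a heavy pair $P$, and let $Q=e\setminus P$. If $Q$ is heavy, take $w_1\in P$ and $w_2\in Q$. If $Q$ is light, take $\{w_1,w_2\}=Q$ and let $w_3$ be a vertex of $P$ in the cover of $Q$. Either choice gives the required order.

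Finally, suppose that all pairs in $e$ are light and that no such order exists. Every pair $P\subset e$ extends by a vertex of its cover to a triple $T(P)\subset e$, and the fourth vertex of $e$ is not in $C(T(P))$. Choose pairs $P,P'\subset e$ with $P'\not\subset T(P)$. Then $R=T(P)\cap T(P')$ is a pair, and its cover contains a vertex $w\in e\setminus R$. One of the triples $T(P)$ and $T(P')$ omits $w$; call it $T$. Since $R\subset T$, we have $w\in C(T)$, a contradiction. This proves Theorem~\ref{gap}.

\section{Conclusion}

We have shown that for every $r\ge3$ there are a single $r$-graph $F_r$ and positive constants $c_r$ and $C_r$ such that
$$
c_r\,n^{r-1}\frac{\log n}{\log\log n}\le\ex_r(n,F_r)\le C_r\,n^{r-1}\log n
$$
for all large $n$. In particular, single hypergraphs without exponents exist in every uniformity $r\ge 3$.

Several questions remain. We have not determined the order of $\ex_r(n,F_r)$. The factor $\log\log n$ is lost in the construction because the sets $Z_j$ must together have at most $n$ vertices, which makes $q$ grow with the number of levels. We also do not know whether, for every $k$, some $3$-graph has Tur\'an number between $n^2(\log n)^k$ and $n^{2+o(1)}$. Theorem~\ref{gap} leaves open whether a single $3$-graph can have Tur\'an number both $o(n^\alpha)$ and $n^{\alpha-o(1)}$ for some $2<\alpha<3$. Finally, Claim~\ref{compare} needs two parts other than $Z$, so our argument says nothing about the original question of Erd\H{o}s and Simonovits for graphs.

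\end{document}
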